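\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,url,cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ftwo}{\mathbb{F}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\K}{\mathbf{K}}

\title{A Short Proof of the Optimality of Linear Sketching\\ under Modular Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
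Hosseini, Lovett and Yaroslavtsev proved that a $c$-bit streaming algorithm which handles $\Omega(n^2)$ binary updates to an $n$-dimensional vector can be replaced by a linear sketch of dimension $O(c)$. Their proof uses the minimax principle, Fourier analysis and Chang's lemma. We give a one-page proof that uses none of these and yields dimension $c$. For each block of a random stream we draw a second block that leads to the same memory state, and the sketch is the input modulo the span of the differences. The same sketch handles approximation. Together with the orthogonality of characters, the method also handles updates modulo any integer $p \ge 2$.
\end{abstract}

\section{Introduction}
A linear sketch summarizes a vector by a few random linear functions of it. Such a summary is easy to maintain while the vector changes, and most known algorithms for dynamic data streams take this form. For updates modulo $p$, Hosseini, Lovett and Yaroslavtsev~\cite{HLY19} showed that this is no accident: any small-space algorithm that is correct on moderately long streams can be turned into a sketch of comparable dimension.

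This paper gives a shorter, self-contained proof of their theorem and of its extensions. Logarithms are in base two. A streaming algorithm may read a random string for free, and its space counts everything else that it remembers.

\paragraph{Exact sketching for binary data.}
An XOR stream starts from the zero vector of $\ftwo^n$ and flips one coordinate per update. At the end, the algorithm should report $f(x)$, where $x$ is the final vector. We compare such algorithms with the following objects.

\begin{definition}[Linear sketch]\label{def:sketch}
A \emph{linear sketch of cost $k$} over $\Z_p^n$ is a random function $\g$, each of whose realizations depends on $x$ only through the values of $k$ linear functions $\Z_p^n \to \Z_p$. It computes $f\colon \Z_p^n \to \{0,1\}$ with \emph{error} $\eps$ if $\Pr[\g(x) \ne f(x)] \le \eps$ for every $x$.
\end{definition}

The main theorem of~\cite{HLY19} gives a sketch of cost $O(c)$ from an algorithm with $c$ bits of space. We prove it in the following form.

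\begin{theorem}\label{thm:f2}
Let $f\colon \ftwo^n \to \{0,1\}$ and $0<\delta<1$. Suppose that an algorithm with $c$ bits of space computes $f$ with error $\eps$ on all XOR streams of length at most $n(n+\lceil \log (1/\delta)\rceil+1)$. Then $f$ has a linear sketch of cost $c$ and error $\eps/(1-\delta)$.
\end{theorem}

As in~\cite{HLY19}, this follows from a simulation theorem for one-way protocols, which is \Cref{theorem:main} in \Cref{sec:F2}. As a by-product, we show in \Cref{app:short} that for fixed $\delta$ and $1 \le c<n$, streams of length $O(nc\log(2n/c))$ already suffice.

\paragraph{Extensions to updates modulo $p$.}
Now let $p \ge 2$ be any integer, and let each update add an arbitrary residue to one coordinate of a vector in $\Z_p^n$.

\begin{theorem}\label{thm:fp}
Let $f\colon \Z_p^n \to \{0,1\}$ and $0<\delta<1$. There is a length $L=O(n^2\log p+n\log(1/\delta))$ for which the following holds. If an algorithm with $c$ bits of space computes $f$ with error $\eps$ on all streams of at most $L$ updates, then $f$ has a linear sketch of cost $4c$ and error $\eps/(1-\delta)$.
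\end{theorem}

\paragraph{Extensions to approximation.}
When $f$ and the outputs take values in $[0,1]$, the \emph{error} of an algorithm or a sketch is the largest value, over all inputs, of the expected squared distance between its output and $f(x)$. For values in $\{0,1\}$ this agrees with the earlier definition.

\begin{theorem}\label{thm:approx}
\Cref{thm:f2,thm:fp} remain true for functions with values in $[0,1]$.
\end{theorem}

The binary case is proved in \Cref{sec:approx}. Both theorems for general $p$ follow from \Cref{theorem:groups} in \Cref{sec:groups}.

\paragraph{Techniques.}
We keep the starting point of~\cite{HLY19}. The stream is divided among $N$ players. The first $N-1$ of them receive uniformly random vectors, and the last receives the vector that brings the total to $x$. The proof in~\cite{HLY19} then passes to a fixed input distribution by the minimax principle, selects a transcript that is both likely and accurate, and discards the players whose messages are too informative. It applies Chang's lemma~\cite{Cha02} to the remaining players to find a subspace, and uses a Fourier estimate to show that their sum is nearly invariant under that subspace.

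We sample the subspace instead. Next to the input $\yy_i$ of player $i$ we draw a second input $\yy_i'$ on which she sends the same message. Exchanging the two is undetectable, and it shifts the input of the last player by $\dd_i=\yy_i'-\yy_i$. Exchanging a random set of pairs therefore shifts that input by a uniform element of the span of the $\dd_i$, so it is enough to know $x$ modulo this span. A $c$-bit message cannot confine $\dd_i$ to a subspace of codimension more than $c$, so the span keeps growing until its codimension is at most $c$.

\paragraph{Previous work.}
For integer updates and extremely long streams, the reduction to linear sketches is due to Li, Nguyen and Woodruff~\cite{LNW14} and Ai, Hu, Li and Woodruff~\cite{AHLW16}, following Ganguly~\cite{Gan08}. Kannan, Mossel, Sanyal and Yaroslavtsev~\cite{KMSY18} began the study of sketching over $\ftwo$ and treated uniformly random streams. Recently Jiang, Liu and Yu~\cite{JLY26} extended the Fourier-analytic approach of~\cite{HLY19} to integer streams of polynomial length. We do not treat integer updates.

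Several of our ingredients have precedents. Kallaugher and Price~\cite{KP20} build a sketch from a \emph{deterministic} algorithm by finding inputs that reach the same memory state. Du, Mitzenmacher, Woodruff and Yang~\cite{DMWY}, building on Viola~\cite{Vio15}, prove lower bounds for sums modulo a prime by writing each player's conditional input distribution as a mixture of two-point distributions. The same decomposition is used to reduce other sources of randomness to affine sources~\cite{CGGL20,CG21}. What we add is that the two points can be drawn independently given the message, and that their differences then span the kernel of a sketch of the right cost. In \Cref{sec:groups} we also use dissociated sets and a Riesz product, both familiar from proofs of Chang's lemma, but we do not need the lemma itself.

\section{Sketching for $f\colon\ftwo^n\to\{0,1\}$}
\label{sec:F2}

\subsection{Model}
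Random objects are written in bold.

\paragraph{One-way broadcasting.}
There are $N$ players with inputs $x_1,\ldots,x_N \in \ftwo^n$ and a shared random string $\rr$. They want to compute
$$
F(x_1,\ldots,x_N)=f(x_1+\cdots+x_N).
$$
They speak once each, in order, and player $i$ announces
$$
\mm_i=M_i(x_i,\mm_1,\ldots,\mm_{i-1},\rr).
$$
The protocol has \emph{$c$ bits per message} if $\mm_i\in\{0,1\}^c$ for all $i<N$. The last message is the output. The protocol has \emph{error} $\eps$ if, on each tuple of inputs, the output differs from $F$ with probability at most $\eps$.

\paragraph{Streaming algorithms.}
An algorithm with $c$ bits of space for streams of length at most $nN$ gives such a protocol with the same error. Each player resumes the algorithm from the state announced before her, feeds it the at most $n$ updates that add her input, and announces the new state. The last player announces the answer instead. All coin tosses are taken from $\rr$.

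\paragraph{Simulation theorem.}
By this reduction, \Cref{thm:f2} is the case $N=n+\lceil\log(1/\delta)\rceil+1$ of the next statement.

\begin{theorem}\label{theorem:main}
Suppose that $F$ has a one-way broadcasting protocol with $c$ bits per message and error $\eps$, and that $\delta=2^{n-c-N+1}$ is less than $1$. Then $f$ has a linear sketch of cost $c$ and error $\eps/(1-\delta)$.
\end{theorem}

\begin{remark}\label{rem:compare}
We have $\min\{1,\eps/(1-\delta)\}\le\eps+\delta$, and $N\ge 10n$ gives $\delta\le 2^{-4N/5}$. So for $N \ge 10n$, a protocol with success probability $q$ yields a sketch of cost $c$ with success probability $q-2^{-4N/5}$. Theorem~2.1 of~\cite{HLY19} asserts this with cost $O(c)$ and success probability $q-2^{-\Omega(N)}$.
\end{remark}

\subsection{Proof of \Cref{theorem:main}}
\label{sec:proof}
Let $t=N-1$. We run the following experiment, which does not involve the input $x$. Sample $\rr$, and then do the following for $i=1,\ldots,t$. Given $\rr,\mm_1,\ldots,\mm_{i-1}$, the message of player $i$ partitions $\ftwo^n$ into at most $2^c$ classes. Sample $\yy_i$ uniformly from $\ftwo^n$, let $\mm_i$ be her message on input $\yy_i$, and sample $\yy_i'$ uniformly from the class of $\yy_i$. At the end, set
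$$
\dd_i=\yy_i'-\yy_i,\qquad \yy=\yy_1+\cdots+\yy_t,\qquad \h(z)=M_N(z,\mm_1,\ldots,\mm_t,\rr).
$$
The \emph{past} at step $i$ consists of $\rr$ and the first $i-1$ pairs. By construction,
\begin{equation}\label{eq:pair}
\Pr\big[(\yy_i,\yy_i')=(u,u') \mid \text{past}\big]=
\begin{cases}
1/(2^n|A|) & \text{if $u$ and $u'$ lie in the same class $A$,}\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
A class $A$ contains at most $|A|$ pairs $(u,u')$ with a given difference. Summing \eqref{eq:pair} over these pairs and over the classes gives
\begin{equation}\label{eq:spread}
\Pr[\dd_i=d \mid \text{past}]\le 2^c/2^n \qquad\text{for every } d.
\end{equation}

\begin{claim}\label{claim:swap}
For every $x$ and every $b\in\{0,1\}^t$, the value $\h(x-\yy-\sum_i b_i\dd_i)$ has the same distribution as $\h(x-\yy)$. It differs from $f(x)$ with probability at most $\eps$.
\end{claim}

\begin{proof}
The formula \eqref{eq:pair} is symmetric in $u$ and $u'$. Exchanging $\yy_i$ with $\yy_i'$ also leaves $\mm_i$ unchanged, and with it all later partitions. So exchanging the pairs with $b_i=1$ preserves the distribution of the experiment. It fixes $\h$ and replaces $\yy$ by $\yy+\sum_i b_i\dd_i$, which proves the first statement. For the second, $\h(x-\yy)$ is the output of the protocol on the inputs $\yy_1,\ldots,\yy_t,x-\yy$. These sum to $x$ and are independent of $\rr$.
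\end{proof}

Let $\V_i=\operatorname{span}(\dd_1,\ldots,\dd_i)$ and $\V=\V_t$.

\begin{claim}\label{claim:span}
$\Pr[\codim \V>c]\le\delta$.
\end{claim}

\begin{proof}
Let $\K_i=2^n/|\V_i|$. By \eqref{eq:spread}, given the past, $\dd_i$ falls in $\V_{i-1}$ with probability at most $2^c/\K_{i-1}$. In that case $\K_i=\K_{i-1}$, and otherwise $\K_i=\K_{i-1}/2$. Hence
$$
\E[\K_i-2^c \mid \text{past}]\le \frac{\K_{i-1}}{2}+\frac{\K_{i-1}}{2}\cdot\frac{2^c}{\K_{i-1}}-2^c=\frac{\K_{i-1}-2^c}{2}.
$$
Since $\K_i$ is a power of two that at most halves, it cannot jump over $2^c$. So the excess $\max\{\K_i-2^c,0\}$ shrinks in expectation by a factor of at least two at each step, and its final expectation is at most $2^{n-t}$. If $\codim\V>c$, the final excess is at least $2^c$. By Markov's inequality this has probability at most $2^{n-t-c}=\delta$.
\end{proof}

We can now define the sketch. Sample independent uniform bits $\bb_1,\ldots,\bb_t$ and let $\vv=\sum_i\bb_i\dd_i$. Let $\rho(x)$ be the first element of the coset $x+\V$ in some fixed order, and put
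\begin{equation}\label{eq:sketch}
\g(x)=\h(\rho(x)-\yy-\vv).
\end{equation}
The sketch is $\g$ conditioned on the event $\cE=\{\codim\V\le c\}$. It depends only on the coset $x+\V$, so it has cost $c$.

Fix $x$. Given the outcome of the experiment, $\vv$ is uniform in $\V$, so $\rho(x)-\vv$ and $x-\vv$ have the same distribution. By \Cref{claim:swap,claim:span},
\begin{equation}\label{eq:final}
\Pr[\g(x)\ne f(x)\mid\cE]=\Pr[\h(x-\yy-\vv)\ne f(x)\mid\cE]\le\frac{\eps}{\Pr[\cE]}\le\frac{\eps}{1-\delta}.
\end{equation}
This proves \Cref{theorem:main}.\qed

\section{Sketching for $f\colon\ftwo^n\to[0,1]$}
\label{sec:approx}
The output of a protocol now lies in $[0,1]$. The protocol has error $\eps$ if, on each tuple of inputs, the expected squared distance between the output and $F$ is at most $\eps$.

\begin{theorem}\label{theorem:approx}
\Cref{theorem:main} holds for $f\colon\ftwo^n\to[0,1]$.
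\end{theorem}

\begin{proof}
Use the same sketch. The proof of \Cref{claim:swap} gives $\E|\h(x-\yy-\vv)-f(x)|^2\le\eps$. As in \eqref{eq:final},
\begin{equation}\label{eq:final2}
\E\big[|\g(x)-f(x)|^2 \,\big|\, \cE\big]=\E\big[|\h(x-\yy-\vv)-f(x)|^2 \,\big|\, \cE\big]\le\frac{\eps}{\Pr[\cE]},
\end{equation}
and $\Pr[\cE]\ge1-\delta$.
\end{proof}

By \Cref{rem:compare}, this contains Theorem~3.1 of~\cite{HLY19}, where the cost is $O(c)$ and the error is $2\eps+2^{-\Omega(N)}$.

\section{Sketching over abelian groups of bounded exponent}
\label{sec:groups}
Let $G$ be a finite abelian group of exponent $m$.

\paragraph{Protocols and sketches.}
Protocols are defined as before, with inputs in $G$. A sketch has cost $k$ if each realization depends only on the values of $k$ homomorphisms $G\to\Z_m$. For $G=\Z_p^n$ this is \Cref{def:sketch}. In general, each realization is constant on the cosets of a subgroup of index at most $m^k$.

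\paragraph{Simulation theorem.}
We treat exact and approximate computation together. The sketch will only output values that the protocol can output, so Boolean protocols give Boolean sketches.

\begin{theorem}\label{theorem:groups}
Let $f\colon G\to[0,1]$. Suppose that $F$ has a one-way broadcasting protocol with $c$ bits per message and error $\eps$, and that $\delta=3|G|\,2^{-(N-1)/4}$ is less than $1$. Then $f$ has a linear sketch of cost $4c$ and error $\eps/(1-\delta)$.
\end{theorem}

If $G$ is a product of $n$ cyclic groups and $N\ge10n\log m$, then $|G|\le 2^{N/10}$ and $\delta\le 4\cdot2^{-3N/20}$. We thus obtain index $m^{4c}$ and error $\eps+2^{-\Omega(N)}$, which gives Theorems~4.1 and~4.2 of~\cite{HLY19}. Taking $G=\Z_p^n$ and $N=\lceil4\log(3p^n/\delta)\rceil+1$ gives \Cref{thm:fp} and the rest of \Cref{thm:approx}.

For the proof, run the experiment of \Cref{sec:proof} in $G$, and again let $\vv=\sum_i\bb_i\dd_i$. The bound \eqref{eq:spread}, with $|G|$ in place of $2^n$, and \Cref{claim:swap} hold with the same proofs. The one difference is that $\vv$ need not be uniform on a subgroup. We will find a subgroup under which most of its distribution is invariant.

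\paragraph{Characters.}
The $|G|$ characters of $G$ are its homomorphisms to the unit circle. They are orthonormal, and each has the form $\exp(2\pi\sqrt{-1}\,\ell/m)$ for a homomorphism $\ell\colon G\to\Z_m$. Let $\nu$ be the distribution of $\vv$ given the outcome of the experiment. Then
\begin{equation}\label{eq:inversion}
\nu(z)=\frac1{|G|}\sum_\gamma\widehat\nu(\gamma)\overline{\gamma(z)},
\qquad\text{where}\qquad
\widehat\nu(\gamma)=\sum_z\nu(z)\gamma(z)=\prod_{i=1}^t\frac{1+\gamma(\dd_i)}2 .
\end{equation}
Let $\theta=2^{-t/4}$, so that $\delta=3|G|\theta$. Call $\gamma$ \emph{heavy} if $|\widehat\nu(\gamma)|>\theta$. A set of characters is \emph{dissociated} if its subsets have distinct products. Choose, by a fixed rule, a maximal dissociated set $\Gamma$ of heavy characters, and let $H\le G$ be their common kernel. Like $\nu$, these are determined by the outcome of the experiment.

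\begin{claim}\label{claim:few}
$\Pr[\,|\Gamma|>4c\,]\le|G|\theta$.
\end{claim}

\begin{proof}
Let $k=4c+1$, fix a dissociated set $\{\gamma_1,\ldots,\gamma_k\}$, and let $P(d)=\prod_{j}|(1+\gamma_j(d))/2|^2$. The product $\prod_j(1+\gamma_j)$ is a sum of $2^k$ distinct characters, so $P$ has average $2^{-k}$ over $G$. By \eqref{eq:spread}, $\E[P(\dd_i)\mid\text{past}]\le2^{c-k}$. Therefore
$$
\E\prod_{j=1}^k|\widehat\nu(\gamma_j)|^2=\E\prod_{i=1}^tP(\dd_i)\le2^{(c-k)t}\le\theta^{3k}.
$$
If all the $\gamma_j$ are heavy, the product on the left exceeds $\theta^{2k}$. By Markov's inequality this has probability at most $\theta^k$. A union bound over the at most $|G|^k$ dissociated sets of size $k$ gives $\Pr[\,|\Gamma|\ge k\,]\le(|G|\theta)^k\le|G|\theta$.
\end{proof}

\begin{claim}\label{claim:invariant}
For all $z\in G$ and $u\in H$, we have $|\nu(z+u)-\nu(z)|\le2\theta$.
\end{claim}

\begin{proof}
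Let $\gamma\notin\Gamma$ be heavy. By maximality, two distinct subsets of $\Gamma\cup\{\gamma\}$ have the same product, and since $\Gamma$ is dissociated, exactly one of them contains $\gamma$. So $\gamma$ lies in the group generated by $\Gamma$. Hence every heavy character equals $1$ on $H$, and its term in \eqref{eq:inversion} is the same at $z$ and at $z+u$. Each of the other terms changes by at most $2\theta/|G|$.
\end{proof}

Let $\nu'(z)=\min_{u\in H}\nu(z+u)$. This function is $H$-invariant and at most $\nu$. By \Cref{claim:invariant}, its total mass is at least $1-2|G|\theta$. After sampling $\vv$, \emph{accept} it with probability $\nu'(\vv)/\nu(\vv)$. Let $\cE$ be the event that $\vv$ is accepted and $|\Gamma|\le4c$. By \Cref{claim:few}, $\Pr[\cE]\ge1-3|G|\theta=1-\delta$.

Define $\g$ by \eqref{eq:sketch}, where $\rho(x)$ is now the first element of $x+H$, and condition on $\cE$. The coset $x+H$ is determined by the values at $x$ of the characters in $\Gamma$, so the cost is $4c$. Given the outcome of the experiment and $\cE$, the distribution of $\vv$ is proportional to $\nu'$. Thus $\rho(x)-\vv$ and $x-\vv$ again have the same distribution, and \eqref{eq:final2} holds. This proves \Cref{theorem:groups}.\qed

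\appendix
\section{Shorter streams}\label{app:short}
Nothing above depends on this appendix. The argument of \Cref{sec:proof} does not need the players' inputs to be uniform, and sparse inputs lead to shorter streams.

\begin{theorem}\label{theorem:short}
For fixed $0<\delta<1$ and $1\le c<n$, \Cref{thm:f2} holds with stream length $O(nc\log(2n/c))$.
\end{theorem}

\begin{proof}
Fix an integer $a$ with $2(3/4)^a\le\delta/4$. Let $J=\lceil\log(n/c)\rceil$, and let the stream length be $L=n+8ancJ/\delta$. On longer streams, let the algorithm behave arbitrarily within its $c$ bits.

The players before the last come in $J$ phases, indexed by $k=2^{J-1}c,\ldots,2c,c$ in this order. Phase $k$ has $ak$ players. For each of them, draw $\yy_i$ from the distribution $\mu$ whose coordinates are independent and equal $1$ with probability $\alpha=\min\{1/2,2c/k\}$. Draw $\yy_i'$ from $\mu$ conditioned on the class of $\yy_i$. A pair $(u,u')$ in a class $A$ now has probability $\mu(u)\mu(u')/\mu(A)$. This is symmetric, so exchanges still preserve the distribution of the experiment.

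Suppose that $\V_{i-1}$ has codimension $j$. Then each of its cosets has $\mu$-measure at most $(1-\alpha)^j$, by an argument of Odlyzko~\cite{Odl88}. Indeed, choose $j$ coordinates whose unit vectors are independent modulo $\V_{i-1}$. Once the other coordinates are fixed, at most one setting of these $j$ lies in the coset. It follows that
$$
\Pr[\dd_i\in\V_{i-1}\mid\text{past}]\le\sum_A\mu(A)\cdot\frac{(1-\alpha)^j}{\mu(A)}\le2^c(1-\alpha)^j .
$$
If $j>k$, this is at most $\max\{2^{c-k-1},2^ce^{-2c}\}\le1/2$. So during phase $k$, the quantity that equals $2^j$ when $j>k$ and $0$ otherwise is multiplied in expectation by at most $3/4$ at each step. If the phase starts with codimension at most $2k$, it therefore ends with codimension above $k$ with probability at most $2^k(3/4)^{ak}\le(\delta/4)^k$. The first phase starts with codimension $n\le2^Jc$. Summing over the phases gives $\Pr[\codim\V>c]\le\delta/2$.

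The vectors $\yy_i$ and $\yy_i'$ of one phase have expected total Hamming weight $2akn\alpha\le4anc$. By Markov's inequality, their total weight over all phases exceeds $L-n$ with probability at most $\delta/2$. Let $\cE$ be the event that this weight is at most $L-n$ and that $\codim\V\le c$. Then $\Pr[\cE]\ge1-\delta$, and exchanges preserve $\cE$. Hence
$$
\Pr[\cE\text{ and }\h(x-\yy-\vv)\ne f(x)]=\Pr[\cE\text{ and }\h(x-\yy)\ne f(x)]\le\eps .
$$
The inequality holds because the stream given by $\yy_1,\ldots,\yy_t,x-\yy$ is independent of $\rr$, and on $\cE$ it has length at most $L$. The sketch \eqref{eq:sketch}, conditioned on $\cE$, has cost $c$ and satisfies \eqref{eq:final} as before.
\end{proof}

\end{document}
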